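\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}

\newcommand{\CW}{{\rm CW}}
\newcommand{\CCW}{{\rm CCW}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\begin{document}

\title{Cyclic first-passage times of coarse-grained states:\\ fluctuation theorem and bound on dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cyclic first-passage time is the time that a stochastic system needs to visit $N$ states in a prescribed order and come back. A recent fluctuation theorem relates its clockwise and counterclockwise statistics, but requires fully resolved states and knowledge of the entropy produced in each cycle. We address both limitations for finite Markov jump processes. We first extend the fluctuation theorem to coarse-grained states with arbitrary hidden structure. We then prove that the two mean times alone, $1/r_+$ and $1/r_-$, bound the entropy production rate by $\sigma\ge c\,(r_+-r_-)\ln(r_+/r_-)$. The explicit factor $c$ always exceeds $3/4$, tends to one for both weak and strong asymmetry, and can be dropped if a single state is resolved. No bound valid for all $N$ can have $c>1$. We exhibit systems in which the bound recovers almost all the dissipation, although the irreversibility rate of the entire observed trajectory is arbitrarily small.
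\end{abstract}

\maketitle

\section{Introduction}

The time that a fluctuating system takes to reach a given state is a basic observable in both theory and experiment \cite{redner}. When the fluctuations are thermal, such times also carry information about dissipation \cite{peliti}. For instance, entropy production limits the precision of the time at which a current first reaches a threshold \cite{gingrich,raghu}.

Busiello, Liang, and Pigolotti \cite{blp} recently found a constraint of a different kind. They considered the time $\tau$ needed to visit the microstates $x_0,x_1,\dots,x_{N-1},x_0$ in this order (clockwise, CW) or in the opposite order (counterclockwise, CCW). They proved that its joint distribution with the produced entropy $s$ satisfies
\begin{equation}\label{eq:blp}
p_\CW(\tau,s)=e^{s}\,p_\CCW(\tau,-s)\,.
\end{equation}
The equilibrium case is known in probability theory as the cyclic tour identity \cite{ctw,levin}, and related symmetries hold for other notions of cycle completion \cite{jia,pgj}. Two obstacles, both noted in Ref.~\cite{blp}, separate Eq.~\eqref{eq:blp} from experiments. Observed states usually lump many microstates together, a case that was left open. Moreover, $s$ is normally the unknown that one would like to infer.

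Many methods infer dissipation from partial observations \cite{seifert}. One can compare a long observed trajectory with its time reverse \cite{roldan}, which is practical when some observed events identify the microstate \cite{vdm22,harunari,vdm23,fiusa}. Without such events, bounds have been obtained from waiting times between blurred transitions \cite{ertel,fritz}, from correlation functions \cite{raux,cheng}, and by optimizing over hidden models \cite{skinner}. To our knowledge, no bound is available in terms of mean cyclic first-passage times, even for resolved states.

Here we treat cycles of coarse-grained states. We take $N>2$ nonempty sets of microstates $A_0,\dots,A_{N-1}$, with $A_N\equiv A_0$. They need not cover the state space, and only consecutive sets must be disjoint. A clockwise \emph{lap} starts in $A_0$, waits for the system to enter $A_1$, then $A_2$, and so on, and ends on entering $A_N$. The next lap starts at once. Counterclockwise laps are read from the same trajectory, using the reversed list. The numbers of laps per unit time in the steady state are the inverse mean lap durations,
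\begin{equation}
r_+=1/\langle\tau_\CW\rangle\,,\qquad r_-=1/\langle\tau_\CCW\rangle\,.
\end{equation}
We find the form that Eq.~\eqref{eq:blp} takes in this setting, and show that $r_+$ and $r_-$ alone give a nearly optimal bound on the entropy production rate.

The fluctuation theorem is derived in Sec.~\ref{sec:dft}. Section~\ref{sec:bound} states and proves the bound, using an antisymmetric function that is constructed in Sec.~\ref{sec:symmetry}. The model of Sec.~\ref{sec:ring} shows how tight the bound is and compares it with existing estimators. Section~\ref{sec:enzyme} gives the optimal bound for three resolved states, and Sec.~\ref{sec:discussion} discusses what remains open.

\section{Detailed fluctuation theorem for coarse-grained states}\label{sec:dft}

Throughout, the system is an irreducible Markov jump process on finitely many microstates, all even under time reversal. The rate from $x$ to $y$ is $k_{xy}$, and $k_{xy}>0$ implies $k_{yx}>0$. With $k_B=1$, the entropy $s$ of a trajectory is the sum of $\ln(k_{xy}/k_{yx})$ over its jumps. For a closed trajectory, this is the total entropy production.

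Equation~\eqref{eq:blp} can fail after coarse graining, even at equilibrium. Consider a linear chain of microstates $1,2,3,4$ with unit rates between neighbors, except for $k_{12}=\kappa$. Detailed balance holds because the chain has no loop. Let $A_0=\{1,4\}$, $A_1=\{2\}$, and $A_2=\{3\}$. The last leg of a CW lap is an unbiased walk started from $3$, so the next lap starts from $1$ with probability $1/3$. Likewise, a CCW lap starts from $4$ with probability $1/3$. The shortest laps are $1\to2\to3\to4$ and its reverse, which gives
\begin{equation}\label{eq:counter}
p_\CW(\tau)\simeq\kappa\tau^2/6\,,\qquad p_\CCW(\tau)\simeq\tau^2/6\qquad(\tau\to0)\,.
\end{equation}
For coarse-grained states, different lap-time distributions therefore do not prove that a system is driven.

Let $p^{(n)}_\CW(\tau,s,y|x)$ be the density for $n$ consecutive CW laps, started from $x\in A_0$, to last a time $\tau$, produce entropy $s$, and end in $y\in A_0$. We use the same notation for CCW laps. Our first result is that, for every $n\ge1$ and every choice of sets,
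\begin{equation}\label{eq:dft}
\sum_{x\in A_0}p^{(n)}_\CW(\tau,s,x|x)=e^{s}\sum_{x\in A_0}p^{(n)}_\CCW(\tau,-s,x|x)\,.
\end{equation}
If $A_0$ is a single microstate, the sums have one term. Hence Eq.~\eqref{eq:blp} holds unchanged when only the starting state is resolved.

The proof is a matrix version of the renewal argument in the Appendix of Ref.~\cite{blp}. Let $L_v$ be the tilted generator, with off-diagonal entries $k_{xy}^{1-v}k_{yx}^{v}$ on the edges and diagonal entries $-\sum_yk_{xy}$. It satisfies $L_v^T=L_{1-v}$ \cite{lebowitz}. For $v\in[0,1]$ and large $u$, the matrix $G(u,v)=(u-L_v)^{-1}$ is the Laplace transform of the propagator with weight $e^{-ut-vs}$. Its blocks $G_{ij}$, with rows in $A_i$ and columns in $A_j$, obey
\begin{equation}\label{eq:Gsym}
G_{ij}(u,v)^T=G_{ji}(u,1-v)\,.
\end{equation}
The diagonal blocks are invertible for large $u$, since $uG$ tends to the identity.

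Let $H_{ij}(u,v)$ be the corresponding transform for first passage from $A_i$ to $A_j$, resolved by initial and final microstate. Splitting trajectories at their first visit to $A_j$ gives $G_{ij}=H_{ij}G_{jj}$. The transform of $p^{(n)}_\CW$ is the $n$th power of $K_\CW=H_{01}H_{12}\cdots H_{N-1,0}$, and
\begin{equation}\label{eq:product}
K_\CW\,G_{00}=G_{01}G_{11}^{-1}G_{12}\cdots G_{N-1,N-1}^{-1}G_{N-1,0}\,.
\end{equation}
These factors do not commute. However, by Eq.~\eqref{eq:Gsym}, transposing the right-hand side produces exactly the CCW product at $1-v$. Therefore
\begin{equation}\label{eq:similar}
K_\CW(u,v)=G_{00}(u,v)\,K_\CCW(u,1-v)^T\,G_{00}(u,v)^{-1}\,.
\end{equation}
It follows that ${\rm Tr}\,K_\CW(u,v)^n={\rm Tr}\,K_\CCW(u,1-v)^n$. Uniqueness of the Laplace transform gives Eq.~\eqref{eq:dft}.

An observer who cannot resolve $A_0$ cannot tell whether a trajectory is closed, but this condition drops out in long runs. Define $\Phi_\CW(u,v)=\lim_{n\to\infty}n^{-1}\ln\langle e^{-u\tau-vs}\rangle$, where the average is over $n$ laps started from any positive distribution on $A_0$. This limit is the logarithm of the spectral radius of the nonnegative matrix $K_\CW$. Since the traces of all powers determine the spectrum, Eq.~\eqref{eq:dft} implies
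\begin{equation}\label{eq:gc}
\Phi_\CW(u,v)=\Phi_\CCW(u,1-v)
\end{equation}
wherever both matrices are finite. At equilibrium $s=0$ on closed trajectories, so that $\Phi_\CW(u,0)=\Phi_\CCW(u,0)$. The asymmetry in Eq.~\eqref{eq:counter} thus disappears from the statistics of many laps.

\section{Mean cyclic first-passage times bound the entropy production rate}\label{sec:bound}

We now suppose that only the mean lap durations are measured. Let $\pi$ be the stationary distribution and $f_{xy}=\pi_xk_{xy}$ the stationary flows. The entropy production rate is $\sigma=\sum_{x,y}f_{xy}\ln(f_{xy}/f_{yx})$, with the sum running over directed edges \cite{peliti}. Our main result is
\begin{equation}\label{eq:main}
\sigma\ \ge\ c(\lambda)\,(r_+-r_-)\ln\frac{r_+}{r_-}\,,\qquad
c(\lambda)=1-\frac1\lambda+\frac1{\sinh\lambda}\,,\qquad
\lambda=\left|\ln\frac{r_+}{r_-}\right| .
\end{equation}
It holds for any number of sets and any hidden network. The prefactor tends to one as $\lambda\to0$ and as $\lambda\to\infty$, and is always larger than $3/4$ (Appendix~\ref{app:Z}). If at least one of the sets is a single microstate, we have the stronger inequality
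\begin{equation}\label{eq:resolved}
\sigma\ \ge\ (r_+-r_-)\ln\frac{r_+}{r_-}\,.
\end{equation}
In particular, unequal \emph{mean} times always signal broken detailed balance, in contrast with unequal distributions.

The right-hand side of Eq.~\eqref{eq:resolved} looks like the entropy production of a single edge. The usual log-sum argument does not apply, however: CW and CCW laps overlap in time and are not time reverses of each other.

To prove both inequalities, we attach two pointers to the system. The pointer $a\in\{1,\dots,N\}$ labels the set that the current CW lap is waiting for. The pointer $b\in\{0,\dots,N-1\}$ does the same for the CCW lap. When the system jumps to $y$, the pair $\theta=(a,b)$ becomes $U_y\theta$ according to two rules:
\begin{itemize}
\item If $y\in A_a$, then $a\to a+1$, except that $N\to1$.
\item If $y\in A_b$, then $b\to b-1$, except that $0\to N-1$.
\end{itemize}
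The two exceptional moves complete a CW and a CCW lap, respectively. We denote their indicators by $n_+(\theta,y)$ and $n_-(\theta,y)$. We call $\theta$ \emph{compatible} with $y$ if $y\notin A_a\cup A_b$. Because consecutive sets are disjoint, the pointers are always compatible with the current microstate.

The microstate and the pointers together form a finite Markov process. We pick any of its stationary laws, write it as $\pi_x\mu_x(\theta)$, and denote averages over $\mu_x$ by $\langle\cdot\rangle_x$. Since $\sum_xf_{xy}=\sum_xf_{yx}$, stationarity means that
\begin{equation}\label{eq:balance}
\sum_xf_{xy}\langle\varphi(U_y\theta)\rangle_x=\sum_xf_{xy}\langle\varphi(\theta)\rangle_y
\end{equation}
for every $y$ and every function $\varphi$. Laps end in the microstate $y$ at rates
\begin{equation}
\rho_\pm(y)=\sum_xf_{xy}\langle n_\pm(\theta,y)\rangle_x\,,\qquad \sum_{y\in A_0}\rho_\pm(y)=r_\pm>0\,.
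\end{equation}
Two copies of a pointer driven by the same trajectory never overtake each other, so their lap counts differ by at most one. Hence $r_\pm$ do not depend on the chosen stationary law. They are also unchanged if laps are counted from another set of the list.

The key ingredient is a function $Y(\theta,\eta)$ of two pointer pairs, which we construct in Sec.~\ref{sec:symmetry}. It is antisymmetric and bounded,
\begin{equation}\label{eq:P1}
Y(\theta,\eta)=-Y(\eta,\theta)\,,\qquad |Y(\theta,\eta)|\le1\,,
\end{equation}
and, for every $\theta$ and every $\eta$ compatible with $y$, it satisfies
\begin{equation}\label{eq:P2}
Y(\theta,\eta)-Y(U_y\theta,\eta)=n_+(\theta,y)-n_-(\theta,y)\,.
\end{equation}

There is nothing to prove if $r_+=r_-$. Reversing the list if necessary, we assume $r_+>r_-$ and define
\begin{equation}
S_x(\eta)=\sum_\theta\mu_x(\theta)Y(\theta,\eta)\in[-1,1]\,,\qquad
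Z_{xy}=\sum_\eta\mu_y(\eta)\,e^{\lambda S_x(\eta)}\,.
\end{equation}
As in the variational formula for relative entropy \cite{dv}, we use $f\ln(f/f')\ge f\ln g+f-f'g$, valid for all $f,f',g>0$. Choosing $g=Z_{xy}/Z_{xx}$ on the edge $x\to y$ and summing gives
\begin{equation}\label{eq:dv}
\sigma\ \ge\ \sum_{x,y}f_{xy}\ln\frac{Z_{xy}}{Z_{yy}}+\sum_x\frac1{Z_{xx}}\sum_yf_{yx}\,(Z_{xx}-Z_{xy})\,.
\end{equation}
In the first sum, flow conservation allowed us to replace $Z_{xx}$ by $Z_{yy}$. We bound the two terms in turn.

For the first term, we apply Jensen's inequality with the probability distribution $\tilde\mu_y(\eta)=\mu_y(\eta)e^{\lambda S_y(\eta)}/Z_{yy}$:
\begin{equation}
\ln\frac{Z_{xy}}{Z_{yy}}\ \ge\ \lambda\sum_\eta\tilde\mu_y(\eta)\,[S_x(\eta)-S_y(\eta)]\,.
\end{equation}
Every $\eta$ that contributes is compatible with $y$. Equations~\eqref{eq:balance} and \eqref{eq:P2} then give
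\begin{equation}
\sum_xf_{xy}[S_x(\eta)-S_y(\eta)]=\sum_xf_{xy}\langle Y(\theta,\eta)-Y(U_y\theta,\eta)\rangle_x=\rho_+(y)-\rho_-(y)\,,
\end{equation}
which does not depend on $\eta$. The first term in Eq.~\eqref{eq:dv} is therefore at least $\lambda(r_+-r_-)$.

For the second term, we use Eq.~\eqref{eq:balance} at the microstate $x$, with $\varphi=e^{\lambda S_x}$:
\begin{equation}\label{eq:second}
\sum_yf_{yx}(Z_{xx}-Z_{xy})=\sum_yf_{yx}\sum_\eta\mu_y(\eta)\left[e^{\lambda S_x(U_x\eta)}-e^{\lambda S_x(\eta)}\right].
\end{equation}
All pairs in the support of $\mu_x$ are compatible with $x$. By antisymmetry and Eq.~\eqref{eq:P2}, $S_x(U_x\eta)=S_x(\eta)+n_+-n_-$, where $n_\pm=n_\pm(\eta,x)$. It follows that
\begin{equation}
e^{\lambda S_x(U_x\eta)}-e^{\lambda S_x(\eta)}\ \ge\ (1-e^{-\lambda})\,n_+-(e^{\lambda}-1)\,n_-\,.
\end{equation}
Indeed, for $(n_+,n_-)=(1,0)$ this is the statement $S_x(\eta)\ge-1$, and for $(0,1)$ it is $S_x(\eta)\le1$. For $n_+=n_-$, the left-hand side vanishes and the right-hand side is not positive. Thus Eq.~\eqref{eq:second} is at least $(1-e^{-\lambda})\rho_+(x)-(e^\lambda-1)\rho_-(x)$.

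Our choice of $\lambda$ makes $(1-e^{-\lambda})r_+=(e^\lambda-1)r_-=r_+-r_-$. Adding the two terms, we arrive at
\begin{equation}\label{eq:master}
\sigma\ \ge\ (r_+-r_-)\left[\lambda+\sum_{x\in A_0}\frac{\rho_+(x)}{r_+}\frac1{Z_{xx}}-\sum_{x\in A_0}\frac{\rho_-(x)}{r_-}\frac1{Z_{xx}}\right].
\end{equation}
The two sums are averages of $1/Z_{xx}$ over the microstates where CW and CCW laps end. If one set is a single microstate, we take it as $A_0$. The averages then cancel, which proves Eq.~\eqref{eq:resolved}. In general, Eq.~\eqref{eq:P1} implies
\begin{equation}\label{eq:Zbounds}
1\ \le\ Z_{xx}\ \le\ \frac{\sinh\lambda}{\lambda}\,,
\end{equation}
as shown in Appendix~\ref{app:Z}. The bracket in Eq.~\eqref{eq:master} is then at least $\lambda+\lambda/\sinh\lambda-1=\lambda\,c(\lambda)$, which proves Eq.~\eqref{eq:main}.

\section{The antisymmetry behind the bound}\label{sec:symmetry}

It remains to construct $Y$. Consider two trajectories that end in the same microstate, with pointers $\theta=(a,b)$ and $\eta=(a',b')$. Join the first to the time reverse of the second. The unfinished CW lap of the first trajectory has visited $A_0,\dots,A_{a-1}$. The unfinished CCW lap of the second, once reversed, visits $A_{b'+1},\dots,A_N$. When $b'<a$, these two pieces together cover a whole CW lap. Exchanging the roles of the trajectories gives the condition $b<a'$. This suggests defining, for arbitrary pairs,
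\begin{equation}\label{eq:Y}
Y(\theta,\eta)=\ind{b'<a}-\ind{b<a'}\,,
\end{equation}
where $\ind{\cdot}$ is the indicator function. The idea of pasting trajectories is akin to that of Ref.~\cite{blp}, and to the pairing of forward and time-reversed hitting probabilities in the theory of capacities \cite{gaudilliere}.

Equation~\eqref{eq:P1} is immediate. To verify Eq.~\eqref{eq:P2}, we let $\eta$ be compatible with $y$ and follow each indicator as $U_y$ acts on $\theta$.

The first indicator can change only if $y\in A_a$. If $a<N$, the move $a\to a+1$ affects it only when $b'=a$. This is excluded, because $y\notin A_{b'}$. If $a=N$, the indicator equals one before the move. After the move it equals $\ind{b'<1}$, which vanishes because $y\in A_0$ forces $b'\ne0$. The first indicator therefore decreases by exactly $n_+(\theta,y)$.

The second indicator can change only if $y\in A_b$. If $b>0$, the move $b\to b-1$ affects it only when $a'=b$, which is excluded in the same way. If $b=0$, it goes from one to $\ind{N-1<a'}$, which vanishes because $y\in A_0=A_N$ forces $a'\neq N$. The second indicator therefore decreases by exactly $n_-(\theta,y)$. This establishes Eq.~\eqref{eq:P2} and completes the proof.

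\section{Example: ring of fast clusters}\label{sec:ring}

We now show that Eq.~\eqref{eq:main} leaves little room for improvement. The microstates are pairs $(j,i)$ of integers modulo $N$ with $i\ne j$. The cluster $j$ is hidden, while the label $i$ is observed and defines the set $A_i$. Cluster $j$ thus contains every label except $j$. Three kinds of events occur: the cluster moves to $j-1$ at rate $k_+$, moves to $j+1$ at rate $k_-$, or stays the same at rate $\omega$. After each event, the label is drawn uniformly from the current cluster. The stationary distribution is uniform, and
\begin{equation}\label{eq:ringsigma}
\sigma=(k_+-k_-)\ln(k_+/k_-)\,.
\end{equation}

During a visit to cluster $j$, neither pointer can pass the missing label, so each makes at most $N-1$ moves. As $\omega\to\infty$, both reach $j$ before the visit ends, with probability tending to one. A step to cluster $j-1$ then advances the CW pointer $N-1$ times and the CCW pointer once. A step to $j+1$ does the opposite. Since a lap takes $N$ moves,
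\begin{equation}\label{eq:ringrates}
\lim_{\omega\to\infty}r_\pm=\frac{(N-1)k_\pm+k_\mp}{N}\,.
\end{equation}
In this limit, Eq.~\eqref{eq:ringsigma} becomes
\begin{equation}\label{eq:ringN}
\sigma=\frac{N}{N-2}\,(r_+-r_-)\ln\frac{(N-1)r_+-r_-}{(N-1)r_--r_+}\ \xrightarrow[N\to\infty]{}\ (r_+-r_-)\ln\frac{r_+}{r_-}\,.
\end{equation}
Any pair of positive lap rates can be approached in this way. Hence no continuous function of $r_\pm$ that bounds $\sigma$ for all $N$ can exceed $(r_+-r_-)\ln(r_+/r_-)$. Among such bounds, Eq.~\eqref{eq:main} is optimal within a factor $4/3$ everywhere, and asymptotically optimal as $\lambda\to0$ and $\lambda\to\infty$. At fixed $N$ and small $\lambda$, it can be improved by at most a factor $N^2/(N-2)^2$.

To compare with other estimators, we add a hidden switch $\zeta=\pm$. It flips from $+$ to $-$ at rate $\epsilon(1-w)$ and back at rate $\epsilon w$, with $0<w<1$. When $\zeta=-$, the rates $k_+$ and $k_-$ are exchanged. The switch leaves $\sigma$ unchanged. If $r^0_\pm$ are the lap rates without it, then $r_\pm\to wr^0_\pm+(1-w)r^0_\mp$ as $\epsilon\to0$.

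We consider three measures of irreversibility of the observed labels. The first, $\sigma_{\rm traj}$, is the long-time Kullback--Leibler divergence rate between the observed trajectory and its reverse \cite{roldan}. The other two are
\begin{equation}
\sigma_{\rm corr}=\sup_{t>0}\frac1t\sum_{i,i'}\nu_{ii'}(t)\ln\frac{\nu_{ii'}(t)}{\nu_{i'i}(t)}\,,\qquad
\sigma_{\rm wait}=\sum_{i,i',i''}\int_0^\infty dt\,\nu_{ii'i''}(t)\ln\frac{\nu_{ii'i''}(t)}{\nu_{i''i'i}(t)}\,.
\end{equation}
Here $\nu_{ii'}(t)$ is the joint probability of the labels at lag $t$. The quantity $\sigma_{\rm corr}$ is at least as large as the lumped-flux estimator and as the steady-state correlation bounds of Ref.~\cite{raux}. The function $\nu_{ii'i''}(t)$ is the frequency density of stays of duration $t$ in $A_{i'}$ that come from $A_i$ and lead to $A_{i''}$. The quantity $\sigma_{\rm wait}$ underlies the waiting-time bounds of Refs.~\cite{ertel,fritz}. Appendix~\ref{app:ring} shows that, for $N\ge4$,
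\begin{equation}\label{eq:others}
\sigma_{\rm traj}\le\epsilon\,,\qquad \sigma_{\rm corr}\le\frac{k_++k_-}{(N-1)^2(N-2)}\,,\qquad \sigma_{\rm wait}=O(1/\omega)\,.
\end{equation}
Fix $k_+\neq k_-$. Then take $w$ close to one, $N$ large, $\omega$ large, and $\epsilon$ small, in this order. All three quantities become arbitrarily small fractions of $\sigma$. Meanwhile, Eq.~\eqref{eq:main} recovers a fraction arbitrarily close to $c(|\ln(k_+/k_-)|)$. This fraction exceeds $3/4$ at any driving and approaches one at weak and strong driving.

\section{Example: enzyme with three resolved states}\label{sec:enzyme}

In the enzymatic model of Ref.~\cite{blp}, three substrate-bound microstates $x_0,x_1,x_2$ are visible and the others are hidden. For three resolved states and any hidden network, the best bound can be found exactly. With $T_\pm=1/r_\pm$, it reads
\begin{equation}\label{eq:three}
\sigma\ \ge\ \frac{9\,(T_--T_+)}{T_+^2-T_+T_-+T_-^2}\,\ln\frac{2T_--T_+}{2T_+-T_-}\,.
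\end{equation}

To derive it, we record the sequence of visible states and delete immediate repetitions. This sequence is a Markov chain. Let $F_{ij}$ be the number of its transitions from $x_i$ to $x_j$ per unit time. Because the recording commutes with time reversal, data processing gives the known inequality $\sigma\ge\sum_{i\ne j}F_{ij}\ln(F_{ij}/F_{ji})$ \cite{vdm23}. By flow conservation, we can write $F_{j,j+1}=m_j+J/2$ and $F_{j+1,j}=m_j-J/2$, and we may assume $J\ge0$. We set
\begin{equation}
M=m_0+m_1+m_2\,,\qquad D=m_0m_1+m_1m_2+m_2m_0+J^2/4\,.
\end{equation}
With $F_i=\sum_jF_{ij}$ and $P_{ij}=F_{ij}/F_i$, one has $1-P_{ij}P_{ji}=D/(F_iF_j)$ for $i\ne j$.

The mean number of visits to $x_0$ per CW lap is $F_0T_+$. The first leg contributes $1/(1-P_{02}P_{20})$ visits and the second $P_{10}/(1-P_{10}P_{01})$. The arrival that ends the third leg is counted in the next lap. Together with the analogous CCW count, this gives
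\begin{equation}
T_\pm=(M\mp J/2)/D\,.
\end{equation}
Since $\ln[(m+J/2)/(m-J/2)]$ is convex in $m$, we obtain
\begin{equation}
\sigma\ \ge\ 3J\ln\frac{M+3J/2}{M-3J/2}=3D\,(T_--T_+)\ln\frac{2T_--T_+}{2T_+-T_-}\,.
\end{equation}
Finally, $3D\le M^2+3J^2/4=D^2(T_+^2-T_+T_-+T_-^2)$. This lower bound on $D$ yields Eq.~\eqref{eq:three}.

Every step is an equality for a uniform three-state ring. Such rings realize all admissible pairs, namely those with $1/2<T_-/T_+<2$, so Eq.~\eqref{eq:three} cannot be improved. Near equilibrium it is $27$ times larger than Eq.~\eqref{eq:resolved}.

\section{Discussion}\label{sec:discussion}

The symmetry of cyclic first-passage times survives coarse graining as a similarity between two matrices, Eq.~\eqref{eq:similar}. The original fluctuation theorem remains valid when the starting state is resolved. Otherwise, single-lap distributions may differ at equilibrium, whereas the means may not. Equation~\eqref{eq:main} converts the difference of the means into a lower bound on dissipation. Applying it only requires counting laps in both directions along one stationary trajectory. Sets may also recur in the list, so the bound can be optimized over more elaborate cyclic patterns.

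The example of Sec.~\ref{sec:ring} shows that lap counts can reveal dissipation that three standard measures of irreversibility miss. We do not claim that our bound is the tightest in every system, and we have not compared it with estimators based on higher-order correlations or on optimization over hidden models \cite{cheng,skinner}.

Some questions remain open. We have not proved that $c(\lambda)$ can be replaced by one when no state is resolved, and we know of no counterexample. We have also not determined the optimal coarse-grained bound at fixed $N$, for which the first expression in Eq.~\eqref{eq:ringN} is an upper limit and a natural candidate. Finally, our proofs concern finite jump processes. The constants do not depend on the number of microstates, which suggests that the results extend to overdamped diffusions.

\appendix

\section{Bounds on $Z_{xx}$ and on $c(\lambda)$}\label{app:Z}

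We fix $x$ and number the pointer pairs $\eta_1,\eta_2,\dots$ so that $S_j=S_x(\eta_j)$ is nonincreasing. We write $\mu_j=\mu_x(\eta_j)$ and $Y_{ij}=Y(\eta_i,\eta_j)$, so that $S_j=\sum_i\mu_iY_{ij}$. Antisymmetry gives $\sum_j\mu_jS_j=0$, and Jensen's inequality yields $Z_{xx}\ge1$.

The upper bound is a weighted form of the classical fact that a transitive tournament has the most dispersed scores \cite{landau}. Let $S_j^0=\sum_{i>j}\mu_i-\sum_{i<j}\mu_i$. By convexity of the exponential and Eq.~\eqref{eq:P1},
\begin{equation}
\sum_j\mu_j\big(e^{\lambda S^0_j}-e^{\lambda S_j}\big)\ \ge\ \lambda\sum_j\mu_je^{\lambda S_j}(S_j^0-S_j)
=\lambda\sum_{i>j}\mu_i\mu_j\big(e^{\lambda S_j}-e^{\lambda S_i}\big)(1-Y_{ij})\ \ge\ 0\,.
\end{equation}
Divide $[0,1]$ into consecutive intervals of lengths $\mu_1,\mu_2,\dots$. Then $S^0_j$ is the mean of $1-2t$ over the $j$th interval. Jensen's inequality on each interval gives
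\begin{equation}
Z_{xx}\le\sum_j\mu_je^{\lambda S_j^0}\le\int_0^1dt\,e^{\lambda(1-2t)}=\frac{\sinh\lambda}{\lambda}\,,
\end{equation}
which completes the proof of Eq.~\eqref{eq:Zbounds}.

The inequality $c(\lambda)>3/4$ is evident for $\lambda\ge4$. For $\lambda=4t$ with $0<t<1$, it is equivalent to $\sinh(4t)/(4t)<1/(1-t)$. Comparing power series, and using $16^n<(2n+1)!$ for $n\ge3$, we find
\begin{align}
\frac1{1-t}-\frac{\sinh4t}{4t}&\ge t\left(1-\tfrac53t+t^2-\tfrac65t^3+t^4\right)\nonumber\\
&=t\left[\left(t^2-\tfrac35t-\tfrac1{10}\right)^2+\left(\tfrac{21}{25}t^2-\tfrac{134}{75}t+\tfrac{99}{100}\right)\right].
\end{align}
The last quadratic has a negative discriminant, so the expression is positive.

\section{Estimates for the ring with a hidden switch}\label{app:ring}

\emph{Lap rates.} Given the history of $\zeta$, the pair $(j,i)$ is uniformly distributed at all times. In an interval of length $t$ with $\zeta=+$, the mean lap counts differ from $r^0_\pm t$ by at most one, whatever the initial pointers. For $\zeta=-$, the same holds with $r^0_\mp$. Flips occur at a rate below $\epsilon$, so $|r_\pm-wr_\pm^0-(1-w)r^0_\mp|\le\epsilon$.

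\emph{Whole trajectory.} The time-reversed process is the same model with $k_+$ and $k_-$ exchanged. After the unobservable relabeling $\zeta\to-\zeta$, it is the original model with $w$ replaced by $1-w$. These two models differ only in the law of the switch. By data processing, $\sigma_{\rm traj}$ is at most the divergence rate between the two switch processes:
\begin{equation}
\sigma_{\rm traj}\le\epsilon w\left[(1-w)\ln\frac{1-w}{w}+2w-1\right]+\epsilon(1-w)\left[w\ln\frac{w}{1-w}+1-2w\right]=\epsilon(2w-1)^2\,.
\end{equation}

\emph{Two-time statistics.} Let $E$ be the event that the cluster changes at least once during the lag $t$. Its probability is $q\le(k_++k_-)t$. The complement of $E$ contributes to $\nu_{ii'}(t)$ a nonnegative term that is symmetric in $i$ and $i'$. On $E$, the two labels are independent and uniform given the cluster history. By rotational symmetry, the contribution of $E$ is therefore
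\begin{equation}
\frac{q(1-2/N)+Q_{ii'}}{(N-1)^2}\,,\qquad Q_{ii'}={\rm Prob}[E,\ j(0)=i,\ j(t)=i']\,.
\end{equation}
Here $0\le Q_{ii'}\le q/N$ and $\sum_{i,i'}Q_{ii'}=q$. Hence $|\ln(\nu_{ii'}/\nu_{i'i})|\le1/(N-2)$ and $\frac12\sum_{i,i'}|\nu_{ii'}-\nu_{i'i}|\le q/(N-1)^2$. Multiplying these estimates and dividing by $t$ gives the bound on $\sigma_{\rm corr}$.

\emph{Waiting times.} The label is redrawn at the times of a Poisson process of rate $\Omega=\omega+k_++k_-$. Each event changes the cluster with probability $p=(k_++k_-)/\Omega$. A stay in $A_{i'}$ involves $n\ge2$ events, entry and exit included, and prescribes $n+1$ successive labels. Thus
\begin{equation}
\nu_{ii'i''}(t)=\Omega\sum_{n\ge2}\gamma_{n-1}(t)\,(N-1)^{-n-1}R_n\,,
\end{equation}
where $\gamma_{n-1}$ is the density of a sum of $n-1$ interevent times. The factor $R_n$ is the conditional probability that each prescribed label belongs to the cluster occupied at that stage. Histories without a change of cluster contribute to $R_n$ at least $(1-p)^n(1-3/N)$, and contribute equally to the reversed stay. All other histories contribute at most $np$. We apply the log-sum inequality to the sum over $n$, pair each of the $N(N-1)^2$ label triples with its reverse, and use $(R-R')\ln(R/R')\le(R-R')^2/\min(R,R')$. The result is
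\begin{equation}
\sigma_{\rm wait}\le\frac{\Omega p^2N^2}{2(N-3)}\sum_{n\ge2}\frac{n^2}{(N-1)^{n-1}(1-p)^n}\,.
\end{equation}
The series stays bounded as $\omega\to\infty$, while $\Omega p^2=(k_++k_-)^2/\Omega$. This proves the last estimate in Eq.~\eqref{eq:others}, uniformly in $\epsilon$ and $w$.

\end{document}
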